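\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conf}{\mathop{\mathrm{conf}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\F}{\mathbb{F}}
\begin{document}
\title{Approximability of Column-Sparse Packing Programs\\ of Width Greater Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study packing integer programs $\{\max cx : Ax\le b,\ \mathbf 0\le x\le d\}$ with at most $k$ nonzeroes per column. For every fixed width $W=\min_{ij} b_i/A_{ij}$ strictly between $1$ and $2$, we determine the best approximation ratio up to lower-order terms. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, it is
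\[
\Big(\frac{r}{2(r+\sqrt{2r-2})}+o(1)\Big)k,\qquad\text{where } r=\Big\lceil \frac{W}{W-1}\Big\rceil-1 .
\]
The constant is always below $1/2$; the best previously published ratio is $2k+o(k)$. Profits and multiplicities are arbitrary. It follows that for large $k$, programs of any width have a $k/2$-approximation if capacities may be exceeded by a factor $1+\eps$. The main tool is a rounding theorem for independent sets in graphs that have a fractional orientation of small outdegree.
\end{abstract}

\section{Introduction}
How well can one approximate a packing program in which each variable occurs in at most $k$ constraints? Pritchard and Chakrabarty~\cite{PC} obtained the ratio $2k^2+2$. The answer is now known to be $\Theta(k)$, which leaves the leading constant. We find this constant whenever no single item comes arbitrarily close to filling a constraint.

A \emph{$k$-column-sparse packing integer program} ($k$-CS PIP) has the form $\{\max cx: Ax\le b,\ \mathbf 0\le x\le d,\ x\text{ integral}\}$, with nonnegative rational data and at most $k$ nonzeroes in each column of $A$. We call columns \emph{items} and entries \emph{sizes}, and we scale so that $b=\one$. The program has \emph{width at least $W$} if all sizes are at most $1/W$. Deleting the items that do not fit makes the width at least $1$. For randomized algorithms, ratios refer to expected profit. For a vector $z$ we write $z(U)=\sum_{v\in U}z_v$.

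Throughout the paper $1<W<2$ is fixed, and
\[
\eta=1-\frac1W,\qquad r=\Big\lceil\frac1\eta\Big\rceil-1,\qquad \mu=\frac{r}{r+\sqrt{2r-2}} .
\]
Thus $r\ge2$ is the largest integer with $r\eta<1$, and $1/2<\mu<1$.

\subsection{Algorithms for $k$-Column-Sparse Packing IPs}
Bansal et al.~\cite{BKNS} improved the ratio of~\cite{PC} to $\mathrm ek+o(k)$, and Brubach et al.~\cite{BSSX} to $2k+o(k)$. The LP used in both papers has integrality gap at least $2k-1$. At width $2$ the ratio drops to $O(\sqrt k)$~\cite{BKNS}. For widths between $1$ and $2$ we know of no published ratio below $2k+o(k)$. Our main result is proved in Sections~\ref{sec:knap}--\ref{sec:round}.

\begin{theorem}\label{thm:alg}
For every $\eps>0$ and all $k\ge k_0(W,\eps)$, there is a randomized $(\mu/2+\eps)k$-approximation algorithm for $k$-CS PIPs of width at least $W$, with arbitrary profits and multiplicity constraints. Its expected running time is bounded by a polynomial in the input size that depends only on $W$ and $\eps$.
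\end{theorem}

Multiplying $b$ by $1+\eps$ raises the width to at least $1+\eps$ and cannot lower the optimum. This gives a statement with no assumption on the width.

\begin{cor}\label{cor:aug}
For every $\eps>0$ and all $k\ge k_0(\eps)$, given any $k$-CS PIP one can find in expected polynomial time an integral $x$ with $\mathbf 0\le x\le d$ and $Ax\le(1+\eps)b$ whose expected profit is at least $2/k$ times the optimum.
\end{cor}

The closest earlier results concern $k$-set packing, the 0-1 case. Hajiaghayi and Mittal~\cite{HM} and Hu et al.~\cite{Hu} obtained the ratio $(1/4+o(1))k$ for it, and more generally for weighted independent set in graphs with no induced $K_{1,k+1}$. We borrow from them the idea of an LP that has a distribution on independent sets in every neighbourhood. Their rounding uses a bound on the \emph{degree}. Applied to the graph of pairwise conflicts of a PIP it would give $rk/4$, which is unbounded as $W\to1$. We show that this graph has a fractional orientation of LP-weighted \emph{outdegree} at most $\mu k$, and we give a different rounding that loses only half the outdegree.

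\subsection{Hardness of $k$-Column-Sparse Packing IPs}
The lower bound for $k$-set packing rose from $\Omega(k/\ln k)$~\cite{HSS} through $(1/12-o(1))k$~\cite{LST} to $(1/4-o(1))k$~\cite{HM,Hu}. It applies at every width below $2$, since all sizes can be set to $1/W$. In Section~\ref{sec:hard} we show that unequal sizes make the problem harder, and that Theorem~\ref{thm:alg} is tight.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ and all sufficiently large $k$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$ there is no randomized polynomial time $(\mu/2-\eps)k$-approximation algorithm for $k$-CS PIPs of width at least $W$, even if $c=d=\one$.
\end{theorem}

The reduction starts from a theorem of Minzer and Zheng~\cite{MZ} and sparsifies as in Lee and Manurangsi~\cite{LM}. The use of linear maps over a finite field to test equality of labels from a large alphabet comes from~\cite{HM}. The new part is a version of this test that makes optimal use of knapsack constraints.

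\subsection{Other Work}
For $k=2$ Parekh~\cite{Par} obtained the ratio $3$, and Goemans and Pan~\cite{GP} went below $3$ for demand matching. Chekuri et al.~\cite{CQT} studied widths slightly above $1$ in terms of column sums. Several of our tools have precedents. Selecting many compatible items from one neighbourhood together is the idea behind the star configurations of Taziki and Zenklusen~\cite{TZ}. Our graph decomposition combines dense spots~\cite{HKP} with a simple form of the delta-system method~\cite{Fur}. The last step of our rounding is a nibble, analysed by propagation of chaos~\cite{Szn}.

\subsection{Summary}
Table~\ref{tab} lists the leading constants. We do not settle width exactly $1$: there we prove the lower bound $1/2$, but the matching upper bound only in the relaxed form of Corollary~\ref{cor:aug}. Also, $k_0$ is very large, so our results say nothing about small $k$.

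\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{previously published}&\multicolumn{2}{c|}{with this paper}\\
width&lower&upper&lower&upper\\ \hline
$3/2\le W<2$&$1/4$&$2$&$\mathbf{1-1/\sqrt2}$&$\mathbf{1-1/\sqrt2}$\\
$4/3\le W<3/2$&$1/4$&$2$&$\mathbf{3/10}$&$\mathbf{3/10}$\\
$\frac{r+1}{r}\le W<\frac r{r-1}$&$1/4$&$2$&$\boldsymbol{\mu/2}$&$\boldsymbol{\mu/2}$\\
$W=1$&$1/4$&$2$&$\mathbf{1/2}$&$2$\\ \hline
\end{tabular}
\caption{The coefficient of $k$ in the approximability of $k$-CS PIPs. Bounds proved here are bold.}\label{tab}
\end{table}

\section{Conflicts in a Single Constraint}\label{sec:knap}
The constant $\mu$ comes from an extremal problem about one row. A \emph{configuration} is a multiset of sizes in $(\eta,1-\eta]$ with sum at most $1$, so it has at most $r$ elements. Let $\conf(O,O')$ count the pairs $(s,s')\in O\times O'$ with $s+s'>1$.

\begin{lem}\label{lem:knap}
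If $O,O'$ are independent samples from a finitely supported distribution on configurations, then $\E\conf(O,O')\le2\mu\,\E|O|$. Uniform distributions on finite lists of configurations come arbitrarily close to the ratio $2\mu$.
\end{lem}
\begin{proof}
Conditioning on $O\ne\varnothing$ can only increase the ratio, so assume $O$ is never empty. Write $O=O_t$ with $t$ uniform in $[0,1]$ and $M_t=\max O_t$ nonincreasing in $t$. Let $F(s)=\Pr_t[M_t>1-s]$. If $t<t'$, then apart from one largest element, all elements of $O_t$ are at most $1-M_t\le1-M_{t'}$, and these conflict with nothing in $O_{t'}$. Hence
\begin{equation}\label{eq:int}
\tfrac12\E\conf(O,O')-\mu\,\E|O|=\int_0^1\sum_{s\in O_t}\big(\min\{t,F(s)\}-\mu\big)\,dt .
\end{equation}
The range $t<\mu$ contributes at most $-\mu^2/2$. Put $a=1-\mu$ and let $V(g)$ be the integrand at $t=\mu+g$. The definition of $\mu$ gives $\mu^2/2=r^2a^2/(4r-4)$, so we must bound $\int_0^aV$ by this number.

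Give a size $s\le1/2$ the \emph{level} $\lceil s/\eta\rceil-1$, and a size $s>1/2$, which we call \emph{big}, the level $\lfloor(1-s)/\eta\rfloor$. All levels lie between $1$ and $r/2$. In a configuration with no big element the levels sum to at most $r$. In one with a big element of level $j$, the other levels sum to at most $j$. Let
\[
G_j=\max\{0,\ \Pr_t[M_t\text{ is big of level at most }j]-\mu\}.
\]
Let $\gamma=\max_jG_j/j$ be attained at $j=i$, and put $Y=i\gamma=G_i\le a$.

A non-big element of level $j$ contributes at most $\min\{g,G_j\}\le\min\{g,j\gamma\}$ to $V(g)$. A big element of level $j$ contributes at most $g$, and its presence implies $g\le G_j\le j\gamma$. So $V(g)\le r\gamma$ always. If $g<Y$, there is a big element of level at most $i$, and $V(g)\le g+i\min\{g,\gamma\}$. Integrating,
\[
\int_0^aV\le\Big(\frac32-\frac1{2i}\Big)Y^2+\frac ri\,Y(a-Y).
\]
For $i=1$ the maximum over $Y$ is $r^2a^2/(4r-4)$, attained at $Y^*=ra/(2r-2)$. For $i\ge2$ we have $\frac32-\frac1{2i}\le\frac{2i+1}4\le\frac{r+1}4$. The right side is then at most $\frac{r+1}4(Y^2+2Y(a-Y))\le\frac{r+1}4a^2\le r^2a^2/(4r-4)$.

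For tightness choose $\xi>0$ with $r(\eta+\xi)<1$. Let $O_t=\{1-\eta-\xi t\}$ for $t<\mu$, let $O_t=\{1-\eta-\xi t,\ \eta+\xi t\}$ for $\mu\le t<\mu+Y^*$, and let $O_t$ be $r$ copies of $\eta+\xi$ otherwise. The integrand in \eqref{eq:int} is $t-\mu$, $2(t-\mu)$ and $rY^*$ on the three ranges, so the integral is zero. Now restrict $t$ to a fine grid.
\end{proof}

\section{$(\mu/2+\eps)k$-Approximation for $k$-Column-Sparse PIPs}\label{sec:alg}
The algorithm rests on the following statement about graphs. Here $\nb(v)$ is the set of neighbours of $v$, and we refer to $z(U)$ as the \emph{mass} of $U$.

\begin{theorem}\label{thm:round}
For all $D\ge1$ and $\eps>0$ there is $\zeta_0$ with the following property. Let $G=(V,E)$ be a graph, let $z\in\mathbb R_{>0}^V$ and $\zeta\ge\zeta_0$, and suppose that
\begin{itemize}
\item[(H1)] $z(\nb(v))\le D$ and $z_v\le1/\zeta$ for all $v$;
\item[(H2)] there are $\alpha_{uv}\ge0$ with $\alpha_{uv}+\alpha_{vu}=1$ for each edge $uv$ and $\sum_{v\in\nb(u)}\alpha_{uv}z_v\le1$ for each $u$;
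\item[(H3)] for each $w$ we can sample an independent set $I_w\subseteq\nb(w)$ with $\Pr[v\in I_w]=\zeta z_v$ for all $v\in\nb(w)$.
\end{itemize}
Then in expected polynomial time we can sample an independent set $X$ with $\Pr[v\in X]\le2z_v$ for all $v$ and $\E|X|\ge(2-\eps)z(V)$.

Moreover, $X$ lies in the union of mutually independent random sets, called \emph{batches}, and the expected number of batches containing $v$ is at most $\zeta_0z_v$. Each batch $B$ either always has at most one element, or there is a vertex $w$ such that, given $v\in B$, it is a subset of a set distributed as $I_w$ given $v\in I_w$.
\end{theorem}

We postpone the proof and first derive Theorem~\ref{thm:alg}. Two items \emph{conflict} if their sizes sum to more than $1$ in some row. Overflows caused by three or more items are handled by alteration, as in~\cite{BKNS}. For a set $U$ of items let $a_i(U)=\sum_{j\in U}A_{ij}$, and let $Z_i(U)$ be the sum of $A_{ij}A_{ij'}$ over ordered pairs of distinct $j,j'\in U$.

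\begin{lem}\label{lem:alter}
Suppose all sizes are at most $1-\eta'$ with $\eta'>0$, and $X\subseteq U$ contains no conflicting pair. Delete from $X$ every $j$ such that $Z_i(U\setminus j)\ge\eta'/3$ for some row $i$ with $A_{ij}>0$. The remaining set is feasible.
\end{lem}
\begin{proof}
Suppose row $i$ is violated. It contains at least three remaining items. Let $j$ be the smallest, of size $a$, and let the others have total size $T$ and largest size $a'$. From $T>1-a$ and $T\ge2a$ we get $T>2/3$. Also $T-a'\ge\max\{a,\eta'-a\}\ge\eta'/2$. So $Z_i(U\setminus j)\ge T(T-a')\ge\eta'/3$, and $j$ was deleted, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
First consider the items with no size above $1/2$, and let $x^*$ be optimal for their natural LP. Then $\lfloor x^*\rfloor$ is feasible. For a second solution, sample each $j$ independently with probability $(x^*_j-\lfloor x_j^*\rfloor)/(4\sqrt k)$ and apply Lemma~\ref{lem:alter} with $\eta'=1/2$. By Markov's inequality a sampled item is deleted with probability at most $k\cdot6/(16k)<1/2$. So these items admit an $O(\sqrt k)$-approximation. Solving them separately and returning the better solution adds $O(\sqrt k)$ to the ratio. We may therefore assume that every item has a size above $1/2$, and hence that all variables are 0-1.

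\emph{The relaxation.} Let $G$ be the conflict graph. Both sizes in a conflict exceed $\eta$, so a feasible set has at most $rk$ items in any $\nb(w)$. Let $\ell\le k$ be a large constant and $Q=\lceil k/\ell\rceil$. We maximize $cx$ subject to $Ax\le\one$, $\mathbf 0\le x\le\one$, and the following constraints.
\begin{itemize}
\item[(L1)] For each row $i$, the restriction of $x$ to $\{j:A_{ij}>\eta\}$ is a convex combination of sets that fit in row~$i$.
\item[(L2)] For each item $w$ there is a random independent set $I_w\subseteq\nb(w)$ of size at most $r\ell$ such that, for all $v\in\nb(w)$ and all rows $i$,
\[
\Pr[v\in I_w]=\frac{x_v}Q,\quad \E\big[\one_{v\in I_w}\,a_i(I_w\setminus v)\big]\le\frac{x_v}{Q^2},\quad\E\big[\one_{v\in I_w}\,Z_i(I_w\setminus v)\big]\le\frac{x_v}{Q^3}.
\]
\end{itemize}
With the probabilities as variables, this is an LP of polynomial size. To see that it is a relaxation, split the part of a feasible set inside $\nb(w)$ at random into $Q$ parts as equal as possible, and let $I_w$ be a random part. One or two given items join the part of $v$ with probability at most $1/Q$ or $1/Q^2$ respectively, which gives (L2).

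Let $x$ be optimal, discard the items with $x_j=0$, and put $z=x/(\mu k)$ and $\zeta=\mu k/Q\ge\ell/4$. Then (H3) holds, and by (L1) so does (H1) with $D=2r$. For (H2), fix a row and a set $U$ of items. Apply Lemma~\ref{lem:knap} to the distribution from (L1) restricted to $U$. It shows that $x_ux_v$, summed over the pairs $\{u,v\}\subseteq U$ that conflict in this row, is at most $\mu x(U)$. By max-flow min-cut, each such product can be split between $u$ and $v$ so that every $u$ receives at most $\mu x_u$ from this row. For each edge use its split in one row where it is a conflict. Then $u$ receives at most $\mu kx_u$ in total, which is (H2). All three hypotheses pass to induced subgraphs.

\emph{Profits.} We use the usual shifting argument. Assume $1/\eps$ is an integer and let $M=D/\eps$. Classify items by $\lfloor\log_Mc_j\rfloor$ modulo $1/\eps$, ignoring zero profits, and drop the class that contributes least to $cz$. The rest falls into groups such that profits differ by a factor of at most $M^{1/\eps}$ inside a group and at least $M$ between groups. Apply Theorem~\ref{thm:round} independently to each group with error $\eps M^{-1/\eps}$, taking $\ell\ge4\zeta_0$. Since $\Pr[v\in X]\le 2z_v$, the union of the outputs has expected profit at least $(2-\eps)(1-\eps)cz$. Delete the less profitable end of every edge between the outputs of two groups. The expected loss is at most $\sum_v2z_v\cdot2D\cdot c_v/M=4\eps\,cz$.

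\emph{Alteration.} Apply Lemma~\ref{lem:alter} with $\eta'=\eta$ and with $U$ the union of all batches. The expected total size of all batches in row $i$ is at most $L=\zeta_0/(\mu k)$. Condition on item $j$ being in a particular batch. A pair of other items has both members in that batch, or one in it, or both in one other batch, or its members in two other batches. By (L2) and independence, these cases give
\[
\E Z_i(U\setminus j)\le\frac1{Q^2}+\frac{2L}Q+\frac LQ+L^2=O(1/k^2).
\]
By Markov's inequality and a union bound over the rows of $j$, the expected profit deleted is $O(1/k)\cdot cz$, with a constant depending only on $W$ and $\eps$. For large $k$ we are left with a feasible set of expected profit $(2-O(\eps))\,cx/(\mu k)$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Rounding in Graphs of Small Outdegree}\label{sec:round}
In this section we prove Theorem~\ref{thm:round}. As a guide, suppose $G$ is a union of nearly disjoint cliques, each oriented along a linear order. We let a vertex be exempt from one of its cliques, choosing each clique with probability equal to the mass of its out-neighbours there. The exempt vertices of a clique are drawn together from one of the sets $I_w$, in a batch that is large but rarely used, so they seldom obstruct anything. In a clique of mass $h\le1$, the others then have total demand $\int_0^h2(1-t)\,dt\le1$, which the clique can meet. It remains to make the choices of different cliques agree. In a general graph, sets that we call bags take the place of the cliques.

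We assume that $1/\eps\ge4$ is an integer, and we prove the theorem with $O(\eps)$ in place of $\eps$.

\subsection{Priorities and Bags}
\begin{lem}\label{lem:prio}
For some $T=T(D,\eps)$ we can find independent random \emph{priorities} $\tau_v\in\{1,\dots,T\}$ such that all $v$ outside a set of mass $\eps z(V)$ satisfy $\sum_{u\in\nb(v)}z_u\Pr[\tau_u\ge\tau_v]\le1+2\eps$.
\end{lem}
\begin{proof}
Start with each $\tau_v$ uniform on $\{1,\dots,T_0\}$, where $T_0=\lceil D/\eps\rceil$. Call $v$ \emph{crowded} if $\sum_{u\in\nb(v)}z_u\Pr[\tau_u>\tau_v]>1+\eps$. In each of $T_0/\eps^2$ rounds, add $1$ to $\tau_v$ for every crowded $v$. If the crowded vertices of round $i$ have mass $m_i$, then $\Psi=\sum_{uv\in E}z_uz_v\E\min\{\tau_u,\tau_v\}$ grows by at least $(1+\eps)m_i$. By (H2), at the end $\Psi\le\sum_vz_v\E\tau_v\le T_0z(V)+\sum_im_i$. So $\sum_i m_i\le T_0z(V)/\eps$, and some round has $m_i\le\eps z(V)$. Use the priorities at the start of that round. Ties add at most $D/T_0\le\eps$.
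\end{proof}

\begin{lem}\label{lem:bags}
For every function $\delta:\mathbb N\to(0,1)$ there is $K_{\max}=K_{\max}(D,\eps,\delta)$ for which we can find the following in polynomial time: an integer $K\le K_{\max}$; a set $V'$ of mass at least $(1-2\eps)z(V)$; an indexed family of \emph{bags}, each a subset of some $V'\cap\nb(w)$; a reflexive symmetric relation \emph{near} on bags; and a partition of the edges inside $V'$ into \emph{dense}, \emph{sparse} and \emph{exceptional} edges. They satisfy:
\begin{itemize}
\item[(a)] each vertex is in at most $K$ bags, each bag is near at most $K$ bags, and there are at most $Kz(V)$ bags;
\item[(b)] each dense edge $uv$ is \emph{assigned} a bag $p\ni u$ at $u$ and a bag $p'\ni v$ at $v$, with $p$ near $p'$;
\item[(c)] $z(p\cap p')\le\delta(K)$ for distinct bags $p,p'$;
\item[(d)] for all $w,w'$, the sum of $z_uz_v$ over sparse edges with $u\in\nb(w)$, $v\in\nb(w')$ is at most $\delta(K)$;
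\item[(e)] the sum of $z_uz_v$ over exceptional edges is at most $\eps^7z(V)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $P$ be a set of edges, initially $E$, and let $P(U,U')$ be the sum of $z_uz_v$ over $u\in U$, $v\in U'$ with $uv\in P$. We work in stages, with thresholds $1=\omega_1\ge\omega_2\ge\cdots$ defined below. In stage $j$, while some $U=\nb(w)$ and $U'=\nb(w')$ have $P(U,U')\ge\omega_j$, we do the following. Repeatedly remove from either set a vertex whose $P$-neighbours in the other set have mass below $\omega_j/(4D)$. This leaves $P(U,U')\ge\omega_j/2$. Record the pair as a \emph{spot} with two formally distinct \emph{sides} $U,U'$, and remove the edges between them from $P$.

Initially $P(V,V)\le Dz(V)$. So for some $1\le j\le\lceil D/\eps^7\rceil$, the edges removed in stage $j+1$ satisfy (e). Call them exceptional, call those removed earlier dense, and call those remaining after stage $j+1$ sparse. Keep only the spots of the first $j$ stages, and put $\kappa=\lceil8D^2/\omega_j\rceil$. The set $\mathcal S_v$ of sides containing $v$ has at most $\kappa$ elements. There are at most $\kappa z(V)$ sides, and each has mass between $\theta_1:=\omega_j/(2D)$ and $D$. For $1\le l\le2^\kappa/\eps$ define
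\[
K_l=\lceil1+\kappa2^\kappa D/\theta_l\rceil,\qquad\theta_{l+1}=\min\{\theta_l,\ \delta(K_l),\ \eps/K_l^2\}.
\]
These numbers are determined by $\omega_j$, so we may define $\omega_{j+1}$ as the least of the $\theta$'s.

Call a nonempty set $\Sigma$ of sides \emph{$l$-popular} if $\{v:\Sigma\subseteq\mathcal S_v\}$ has mass at least $\theta_l$. Singletons are $l$-popular, and each side is in at most $2^\kappa D/\theta_l$ sets that are $l$-popular. As $l$ grows, the family of $l$-popular subsets of $\mathcal S_v$ changes at most $2^\kappa$ times. So we can fix $l$ such that the vertices for which it changes between $l$ and $l+1$ have mass at most $\eps z(V)$. Delete them. Also delete $v$ if $\mathcal S_v$ has two intersecting $l$-popular subsets whose union is not $(l+1)$-popular. This removes mass at most $\kappa z(V)(2^\kappa D/\theta_l)^2\theta_{l+1}\le\eps z(V)$. Let $V'$ be what is left and $K=K_l$.

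For $v\in V'$, the maximal $l$-popular subsets of $\mathcal S_v$ now partition $\mathcal S_v$, and no union of two of them is $(l+1)$-popular. For each $l$-popular $\Sigma$, form the bag of those $v\in V'$ for which $\Sigma$ is one of the parts. Two bags are near if their index sets are equal or contain opposite sides of a spot. A dense edge was removed with a spot; assign it at each end the bag whose index set contains the corresponding side. Properties (a)--(d) follow from the choice of $K_l$, $\theta_{l+1}$ and $\omega_{j+1}$.
\end{proof}

Below we choose constants $\sigma,\beta,N,J,\delta$, in this order, as functions of $D,\eps,K$. Each of $\sigma,\beta,\delta$ is sufficiently small, and each of $N,J$ is a sufficiently large integer, given the earlier ones; also $\sigma N$ is an integer. This defines the function $\delta(K)$ to which we apply Lemma~\ref{lem:bags}. Finally $\zeta_0$ is chosen large enough for all $K\le K_{\max}$. From now on we keep only the vertices of $V'$ that satisfy the inequality of Lemma~\ref{lem:prio}.

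\subsection{Sampling Candidates}
Put $\tilde z=z/(1+2\eps)$ and $y=(1-\eps)(1-2\eps)\tilde z$. For a bag $p\ni v$ and a priority $\tau$, let $h(v,p,\tau)$ be the sum of $\tilde z_u\Pr[\tau_u\ge\tau]$ over the dense edges $vu$ assigned $p$ at $v$. Let $g(v,p,\tau)$ be $\max\{0,1-h(v,p,\tau)\}$ rounded up to a multiple of $\eps^2$, and let $q(v,p)=1-\E\,g(v,p,\tau_v)$. By Lemma~\ref{lem:prio},
\[
\sum_{p\ni v}q(v,p)\le\sum_{p\ni v}\E\,h(v,p,\tau_v)\le1 .
\]
We draw the batches independently, one for each vertex and one for each bag.
\begin{itemize}
\item The batch of $v$ is $\{v\}$ with probability $2Ny_v(1-\sum_pq(v,p))$, and is otherwise empty.
\item For a bag $p\subseteq\nb(w)$, pick $\rho$ uniformly from $\{2^{-1},\dots,2^{-J}\}$ and \emph{open} $p$ with probability $\rho$. If $p$ is open, sample $I_w$ and put each $v\in I_w\cap p$ in the batch independently with probability $a_v/\rho$, where $a_v=2Ny_vq(v,p)/(\zeta z_v)$. Otherwise the batch is empty.
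\end{itemize}
For $\zeta_0\ge2^{J+1}N$ these are valid probabilities, and the batches have the properties stated in Theorem~\ref{thm:round}. A \emph{candidate} is an occurrence of a vertex in a batch. Vertex $v$ has $2Ny_v$ occurrences in expectation, and the batch of $p$ accounts for a fraction $q(v,p)$ of this. Adjacent candidates are always in different batches.

At each bag $p\ni v$ other than the bag of its own batch, a candidate $v$ independently \emph{holds} a priority. It holds $\tau$ with probability $\Pr[\tau_v=\tau]\,g/(1-q(v,p))$, where $g=g(v,p,\tau)$, and its \emph{load} at $p$ is then $1/(2(1-\eps)gN)\le1/(\eps^2N)$. The expected number of occurrences of $v$ that hold $\tau$ at $p$ is $2Ny_v\Pr[\tau_v=\tau]g$. Hence
\begin{equation}\label{eq:load}
\text{their expected total load at $p$ is at most }(1-2\eps)\tilde z_v\Pr[\tau_v=\tau].
\end{equation}
Suppose $v$ holds $\tau$ at $p$. Its \emph{pressure} at $p$ is the sum of the loads of $u$ at $p'$, over all candidates $u$ such that $vu$ is a dense edge assigned $p$ at $v$ and $p'$ at $u$, and $u$ holds a priority at least $\tau$ at $p'$.

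Two vertices \emph{touch} if they are adjacent or lie in near bags. The vertices touching a given one have mass at most $D'=D+K^2D$. We discard a candidate $v$ in any of the following cases, all judged on the original sample.
\begin{itemize}
\item[(R1)] It lies in a bag near an open bag $p$, where $p$ is not the bag of its own batch; or it occurs in another batch.
\item[(R2)] It touches two candidates of a single other batch, or more than $2ND'/\eps$ candidates of other batches.
\item[(R3)] It holds some $\tau$ at some $p$, and its pressure there exceeds $(1-2\eps)h(v,p,\tau)+\eps^2/2$.
\item[(R4)] It lies on a 4-cycle whose candidates are from distinct batches, in the graph on candidates and bags formed by the sparse edges and by membership.
\end{itemize}
Let $C$ be the set of surviving candidates. A survivor \emph{uses} $p$ if it holds a priority at $p$ and no other candidate of its batch lies in $p$. Let $P_v$ be the set of survivors joined to $v$ by a sparse edge.

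\begin{lem}\label{lem:cand}
(a) $\E|C|\ge(2-O(\eps))Nz(V)$. (b) Both ends of a dense edge inside $C$ use their assigned bags. (c) Consider the set of users of each bag, and the set $P_v$ for each $v\in C$. Each has size at most $3ND'/\eps$, and any two share at most one element.
\end{lem}
\begin{proof}
(a) Condition on the batch and the priorities of a candidate $v$. Since $\E\rho\le1/J$, (R1) has probability at most $K^2/J+2N/\zeta$.

For (R2), take the batch of another bag $p$, and let $t_p$ be the sum of $a_u$ over those $u\in I_w\cap p$ that touch $v$. Given $I_w$, this batch has two candidates touching $v$ with probability at most
\[
\E_\rho\min\{\rho,\ t_p^2/\rho\}\le4t_p/J,
\]
by summing two geometric series. As $\sum_p\E t_p\le2ND'$, the first case of (R2) has probability at most $8ND'/J$. The second has probability at most $\eps$ by Markov's inequality.

For (R3), ignore each batch that has two candidates touching $v$. This changes nothing unless (R2) applies. The pressure is then a sum of independent terms, each at most $1/(\eps^2N)$. By \eqref{eq:load} its mean is at most $(1-2\eps)h(v,p,\tau)$, which is below $1$ because $g(v,p,\tau)>0$. By Chebyshev's inequality, (R3) holds without (R2) with probability at most $4K/(\eps^6N)$.

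A 4-cycle in (R4) has two bags, one bag or none. In the first case fix one candidate and both bags, and apply Lemma~\ref{lem:bags}(c). In the other cases fix a candidate together with the bag or an adjacent candidate, and apply Lemma~\ref{lem:bags}(d) to the opposite edge. The expected number of cycles is at most $(2N)^4(K^2+K+D)\delta z(V)$. The choice of constants now gives (a).

(b) Let the edge $uv$ be assigned $p$ at $u$. If $p$ were the bag of the batch of $u$, then (R1) would discard $v$. If another candidate of that batch were in $p$, then (R2) would discard $v$.

(c) The size bound follows from (R2). Two common elements give a 4-cycle of survivors and bags that they use. By (R4) two of its candidates are in one batch, so they are opposite on the cycle. A node between them cannot be a bag, since they would not use it. It cannot be a survivor, by (R2).
\end{proof}

\subsection{Solving the Bags Separately}
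Fix the outcome $C$. For each bag $p$, classify its users by the priority $\tau$ they hold at $p$ and the value $g=g(v,p,\tau)$. Cut each class into \emph{sites} of exactly $\sigma N$ candidates. Fewer than $\sigma N$ are left over in a class, and we declare them \emph{idle}. Idle candidates stay in their other sites but will never be output. There are at most $Kz(V)T\eps^{-2}\sigma N\le\eps Nz(V)$ of them, and there are at most $K|C|/(\sigma N)$ sites.

Distinct sites are \emph{adjacent} if their bags are near. By Lemma~\ref{lem:cand}(c), the degrees of this site graph are bounded by a constant $\Delta$ that depends on neither $\beta$ nor $N$. For adjacent sites $s,s'$, candidates $u\in s$ and $v\in s'$ \emph{clash} if $uv$ is a dense edge assigned the bag of $s$ at $u$ and the bag of $s'$ at $v$. Let every site pick a uniformly random \emph{representative}, independently. Let $\Gamma$ be the graph of adjacent sites whose representatives clash.

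\begin{lem}\label{lem:virt}
From $\Gamma$ we can define a set of \emph{overloaded} sites and, using independent coins, a set $S$ of sites such that:
\begin{itemize}
\item[(a)] every edge of $\Gamma$ inside $S$ has an overloaded end, and a site is overloaded with probability at most $4\sigma/\eps^6$;
\item[(b)] given the representatives, $\Pr[s\in S]=\sigma$ and $\Pr[s,s'\in S]\le4\sigma^2/\eps^6$ for $s\ne s'$;
\item[(c)] whether $s\in S$ depends only on the representatives and coins within distance $R=T(\Delta+1)+1$ of $s$.
\end{itemize}
\end{lem}
\begin{proof}
Order the sites by decreasing priority, breaking ties by a proper $(\Delta+1)$-colouring of the site graph. A site $s$ with value $g$ has total load $m_s=\sigma/(2(1-\eps)g)\le\sigma/\eps^2\le\eps$. Let $H_s$ be the total load of its earlier $\Gamma$-neighbours. Given the representative of $s$, this is a sum of independent terms, each at most $\sigma/\eps^2$. Its mean is at most the pressure of the representative, which by (R3) is at most $(1-2\eps)(1-g+\eps^2)+\eps^2/2\le1$. Call $s$ overloaded if $H_s>(1-2\eps)(1-g)+2\eps^2$. Chebyshev's inequality gives the probability in (a). Ignore the edges from overloaded sites to earlier sites. Then every site satisfies
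\[
1-H_s\ge g+2\eps(1-g)-2\eps^2\ge\eps .
\]

Build a set $S_1$ by scanning the sites in order. Let $f_s$ be the probability, given $\Gamma$, that no earlier neighbour of $s$ is in $S_1$. When this happens, add $s$ with probability $m_s/f_s$. By induction and a union bound, $f_s\ge1-H_s\ge\eps$ and $\Pr[s\in S_1\mid\Gamma]=m_s$. Build $S_2$ in the same way with fresh coins. Let $S'$ consist of the sites of $S_1\cup S_2$ that have no earlier neighbour in $S_1\cup S_2$. Then
\[
\Pr[s\in S'\mid\Gamma]\ge2m_s(1-H_s)-m_s^2\ge2m_s(1-\eps)g=\sigma,
\]
where we used $2(1-H_s)-2(1-\eps)g\ge2\eps-4\eps^2\ge m_s$. Obtain $S$ by thinning $S'$ so that this probability is exactly $\sigma$.

A site can enter $S$ only if one of its own two coins, taken uniform in $[0,1]$, is below $m_s/\eps$. This gives the bound for pairs. The order has at most $T(\Delta+1)$ levels, which gives (c). It also shows that the probabilities we need can be computed from balls of constant size.
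\end{proof}

\subsection{Making the Representatives Agree}
To be output, a candidate must represent all of its sites, and they must all be in $S$. We achieve this by exchanging representatives without changing $\Gamma$. From here on, $o(1)$ refers to $N\to\infty$ with the earlier constants fixed, uniformly over all graphs and all outcomes $C$. First declare idle each candidate that has two sites within distance $2R+2$ of each other. Two sites share at most one candidate, so this affects $o(|C|)$ candidates.

The process runs in continuous time $t\in[0,1-\eps]$. The \emph{state} of a site consists of its representative, whether it is in $S$, and whether it is \emph{locked}. Initially no site is locked. Two members of $s$ are in the same \emph{class} if they clash with the current representatives of the same adjacent sites. A class is \emph{large} if it has at least $\beta\sigma N$ members. For $v\in s$ let
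\[
e_{v,s}=\frac{\one[\,s\in S,\ s\text{ is unlocked, and its representative is in the class of }v\,]}{(1-t)\cdot(\text{size of the class of }v)} .
\]
Let $e^+_{v,s}=e_{v,s}$ if the class of $v$ is large, and $e^+_{v,s}=0$ otherwise. To \emph{install} $v$ at $s$ is to make $v$ the representative and lock $s$.

Consider first the \emph{ideal process}, which installs $v$ at $s$ at rate $e_{v,s}$, separately for each pair $(v,s)$. An unlocked site of $S$ locks at rate $1/(1-t)$, whatever the representatives are. Given $\Gamma$ and $S$, the representatives are uniform among all choices that produce $\Gamma$. A move resamples one of them uniformly subject to this, so it preserves their law. The law $\Pi_t$ of the ideal process is therefore simple: the representatives and $S$ are as in Lemma~\ref{lem:virt}, and each site of $S$ is locked independently with probability $t$.

Let $b_{v,s}$ be the probability under $\Pi_t$ that the class of $v$ in $s$ is large; it does not depend on $t$. Conditioning on the representatives of the adjacent sites and using Lemma~\ref{lem:virt}(b), we get
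\begin{equation}\label{eq:mean}
\E_{\Pi_t}[Ne^+_{v,s}]=b_{v,s}.
\end{equation}
Put $\gamma_v=\prod_{s\ni v}b_{v,s}$ and $\gamma_{v,s}=\prod_{s'\ni v,\,s'\ne s}b_{v,s'}$, except that both are $0$ if $v$ is idle. Put $\Lambda_v=\frac1N\sum_{u\in P_v}\gamma_u$. A site has at most $2^\Delta$ classes, so $\sum_{v\in s}(1-b_{v,s})\le2^\Delta\beta\sigma N$. With $\beta\le\eps/(K2^\Delta)$ we obtain
\begin{equation}\label{eq:gamma}
\sum_{v\in C}\gamma_v\ge(1-\eps-o(1))|C|-\eps Nz(V).
\end{equation}

The \emph{actual process} starts from $\Pi_0$ and $X=\varnothing$, and has two kinds of moves.
\begin{itemize}
\item A non-idle candidate $v$ is \emph{accepted}, that is, added to $X$ and installed at all of its sites, at rate
\[
\lambda_v=\frac1N\exp(t\Lambda_v)\,\one[P_v\cap X=\varnothing]\prod_{s\ni v}Ne^+_{v,s}.
\]
\item A \emph{filler} move installs $v$ at the single site $s$, without changing $X$, at rate $e_{v,s}-\gamma_{v,s}e^+_{v,s}$.
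\end{itemize}
We have $\lambda_v\le B/N$ for a constant $B\ge1$ independent of $N$, and the filler moves at a site have total rate at most $1/\eps$. So the process can be simulated in expected polynomial time by thinning Poisson clocks. No move changes $\Gamma$, since the sites of a non-idle candidate are pairwise non-adjacent.

We next show that locally the actual process looks like the ideal one. A \emph{test} is a random variable
\[
\Phi=\phi\cdot\one[P_y\cap X=\varnothing\text{ for all }y\in Y]\cdot\xi .
\]
Here $Y\subseteq C$, the function $\phi$ has $|\phi|\le1$ and depends only on the states of a set $F$ of sites, and either $\xi=1$ or $\xi=N\cdot\one[u\in X]$ for a non-idle \emph{marked} candidate $u$. Its \emph{size} is $|F|+|Y|$. Its \emph{predicted value} $\pi_t(\Phi)$ is $\E_{\Pi_t}[\phi]\prod_{y\in Y}\exp(-t\Lambda_y)$, multiplied by $t\gamma_u$ if $u$ is marked. Consider a sequence of instances with $N\to\infty$, with one test in each. Call it \emph{admissible} if the sizes are bounded and, for marked tests, $u\notin Y\cup\bigcup_{y\in Y}P_y$ and the distance from $F$ to the sites of $u$ tends to infinity.

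\begin{lem}\label{lem:chaos}
For every admissible sequence and every $t\le1-\eps$, the actual process satisfies $\E\Phi(t)-\pi_t(\Phi)\to0$.
\end{lem}
\begin{proof}
Let $\mathrm{err}_n(t)$ be the supremum of $\limsup|\E\Phi(t)-\pi_t(\Phi)|$ over admissible sequences of size at most $n$. Then $\mathrm{err}_n(0)=0$, and $\mathrm{err}_n\le2B$ because $\E\xi\le B$.

The derivative of $\E\Phi$ is the sum, over all moves, of the expectation of the rate times the change in $\Phi$. Call the sites in $F$ and the sets $P_y$ with $y\in Y$ \emph{relevant}. Only three kinds of move change $\Phi$: filler moves in $F$, acceptances of members of relevant sets, and the acceptance of $u$.

Choose $L\to\infty$ with $(\Delta+1)^L=o(N)$. Consider the sets $P_y$ for $y\in Y\cup\{u\}$ and the sites within distance $L$ of $F$ or of a site of $u$, omitting $u$ for unmarked tests. Call a member of a relevant set \emph{typical} if it is not in $Y$ and lies in only one of these sets. By Lemma~\ref{lem:cand}(c) only $o(N)$ members are atypical, and their acceptances contribute $o(1)$ to the derivative.

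Each of the other contributions is a multiple of the expectation of a new test. For the filler moves at a site, add its neighbours to $F$. For the acceptance of $v$, add the sites of $v$ and their neighbours to $F$, and add $v$ to $Y$; if $v=u$, also drop the mark. The new tests are admissible. For a constant $C_0$ they have size at most $n+C_0$, and the absolute values of their multipliers sum to at most $C_0(n+1)$.

We now add up their predicted values. In the term for accepting $v$, the factor $\exp(t\Lambda_v)$ cancels the factor gained by adding $v$ to $Y$. By Lemma~\ref{lem:virt}(c), the factors $Ne^+_{v,s'}$ with $s'\notin F$ are independent under $\Pi_t$ of each other and of the rest, and \eqref{eq:mean} gives their means. This has three consequences.
\begin{itemize}
\item Accepting a typical $v\in s\in F$ contributes as an installation of $v$ at $s$ at rate $\gamma_{v,s}e^+_{v,s}$. The filler move brings this rate to $e_{v,s}$. Up to $o(1)$, these terms give the derivative of the factor $\E_{\Pi_t}[\phi]$ in $\pi_t(\Phi)$.
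\item Accepting a typical $v\in P_y$ makes $\Phi$ zero and contributes $-\gamma_v\pi_t(\Phi)/N$. Up to $o(1)$, these terms give the derivative of the factor $\exp(-t\Lambda_y)$.
\item Accepting $u$ raises $\xi$ by $N$, unless $u\in X$ already, which has probability $O(1/N)$. Up to $o(1)$, this gives the derivative of the factor $t\gamma_u$.
\end{itemize}
So the predicted values sum to $\frac d{dt}\pi_t(\Phi)+o(1)$. All the derivatives are bounded, so $\mathrm{err}_n$ is Lipschitz, and the reverse Fatou lemma gives
\[
\mathrm{err}_n(t)\le\mathrm{err}_n(t_0)+C_0(n+1)\int_{t_0}^t\mathrm{err}_{n+C_0}(t')\,dt' .
\]
Suppose $\mathrm{err}_n(t_0)=0$ for all $n$. Iterating $j$ times yields
\[
\mathrm{err}_n(t)\le2B\,\frac{(C_0(t-t_0))^j}{j!}\prod_{i<j}(n+1+iC_0),
\]
which tends to $0$ as $j\to\infty$ if $C_0^2(t-t_0)<1$. Finitely many such steps cover $[0,1-\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
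Run the actual process until time $1-\eps$. Then delete from $X$ the candidates that lie in an overloaded site, and both ends of every exceptional edge inside $X$.

The result is independent. Sparse edges are excluded by the definition of $\lambda_v$. If a dense edge joins two accepted candidates, then by Lemma~\ref{lem:cand}(b) they are the final representatives of two adjacent sites of $S$, and they clash. As $\Gamma$ never changed, one of these sites is overloaded.

Lemma~\ref{lem:chaos} with $F=Y=\varnothing$ shows that a candidate $v$ is accepted with probability $((1-\eps)\gamma_v+o(1))/N\le1/N$. Hence a vertex $v$ is output with probability at most $2y_v\le2z_v$. By \eqref{eq:gamma} and Lemma~\ref{lem:cand}(a), the expected number of accepted candidates is at least $(2-O(\eps))z(V)$. It remains to bound the deletions. Note that the expected number of sites is at most $2Kz(V)/\sigma$.

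A site contains at most one accepted candidate, and none unless it is in $S$. By Lemma~\ref{lem:virt}, overloaded sites therefore cost at most $(2Kz(V)/\sigma)\cdot\sigma\cdot4\sigma/\eps^6\le\eps z(V)$.

By Lemma~\ref{lem:bags}(e), the expected number of exceptional edges inside $C$ is at most $4N^2\eps^7z(V)$. For such an edge $uv$ with non-idle ends,
\[
N^2\Pr[u,v\text{ are accepted}]\le\int_0^{1-\eps}\E\big[N\lambda_v\cdot N\one[u\in X]+N\lambda_u\cdot N\one[v\in X]\big]\,dt .
\]
If $N$ and the distance between the sites of $u$ and those of $v$ both tend to infinity, then by Lemma~\ref{lem:chaos} the right side is $\int_0^{1-\eps}2t\gamma_u\gamma_v\,dt+o(1)\le1+o(1)$. So there is a constant $L_0$ such that, for large $N$, the probability is at most $2/N^2$ whenever the distance exceeds $L_0$.

If $u$ and $v$ share a site they are not both accepted. Charge each remaining edge $uv$ to a pair of distinct sites $s\ni u$, $s'\ni v$ within distance $L_0$. Suppose $M$ edges are charged to this pair. At most one of them has both ends accepted, and then its ends are the final representatives and $s,s'\in S$. By Lemma~\ref{lem:chaos} with $F=\{s,s'\}$ and Lemma~\ref{lem:virt}(b), this has probability at most
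\[
\frac M{(\sigma N)^2}\cdot\frac{4\sigma^2}{\eps^6}+o(1)=\frac{4M}{\eps^6N^2}+o(1).
\]
Each site is in a bounded number of such pairs. Summing, the exceptional edges cost $(O(\eps)+o(1))z(V)$, as required.
\end{proof}

\section{Hardness at Every Width Between One and Two}\label{sec:hard}
We use two published results.

\begin{fact}[Minzer and Zheng~\cite{MZ}]\label{fact:mz}
For every $\eps>0$ and every sufficiently large power of two $R$, it is $\mathsf{NP}$-hard to distinguish whether a two-prover one-round game with alphabet size $R$ has value at least $1-\eps$ or at most $R^{-(1-\eps)}$.
\end{fact}
Such a game is a distribution on constraints, each between a left and a right variable. Its value is the largest probability with which a labelling of the variables satisfies a random constraint.

\begin{fact}[Pippenger and Spencer~\cite{PS}]\label{fact:ps}
Fix $a$. If an $a$-uniform multihypergraph on $n\to\infty$ vertices has all degrees $(1+o(1))D$ and all codegrees $o(D)$, then $(1+o(1))n/a$ of its edges cover all vertices.
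\end{fact}

\begin{defn}
An \emph{$(n,R)$-gadget of sparsity $\kappa$} is a system of packing constraints of width at least $W$ whose items are the pairs of one of $n$ \emph{positions} and one of $R$ \emph{labels}. Each item is in at most $\kappa$ rows, the $n$ items with any one label form a feasible set, and any two items with different labels conflict.
\end{defn}

We give an efficient gadget for a fixed number of labels, then a wasteful one for any number of labels, and then we combine them.

\begin{lem}\label{lem:few}
For fixed $R\ge2$ and $\eps>0$ and all large $n$, there is an $(n,R)$-gadget of sparsity $(1+\eps)n/(2\mu)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:knap}, choose configurations $O_1,\dots,O_J$ such that the average $\bar s$ of $|O_i|$ and the average $\bar c$ of $\conf(O_i,O_j)$ satisfy $\bar s/\bar c<(1+\eps)/(2\mu)$. Build a template with one row for each map $\theta$ from labels to $\{1,\dots,J\}$. For every label $a$, this row has one \emph{slot} of label $a$ for each size in $O_{\theta(a)}$. Every label has $J^R\bar s$ slots, and every two labels have $J^R\bar c$ conflicting pairs of slots.

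A \emph{placement} is an injection from the slots to $\mathbb Z_n$. For labels $a<a'$ and $e\in\mathbb Z_n\setminus\{0\}$, it \emph{covers} $(a,a',e)$ if some conflicting slots of labels $a$ and $a'$ are placed at $i$ and $i+e$ for some $i$. Keep the placements in which different conflicting pairs cover different triples. They are the edges of a uniform multihypergraph on the triples. Under a uniformly random map from slots to $\mathbb Z_n$, the differences of two distinct pairs of slots are independent and uniform. Given a nonzero value for one difference, the map is a kept placement with probability $1-O(1/n)$. So Fact~\ref{fact:ps} applies, and $(1+o(1))n/(J^R\bar c)$ placements cover all triples.

Take all $n$ translates of these placements, and in each copy of the template identify a slot of label $a$ placed at $i$ with the item $(i,a)$. Each item is in $(1+o(1))n\bar s/\bar c$ rows. In each row, the items of one label form a configuration, so they fit. Items that differ in both label and position conflict. Finally, for each position add a row in which all its items have size $1/W>1/2$.
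\end{proof}

\begin{lem}\label{lem:any}
For all $n\ge2$ and all $R$ there is an $(n,R)$-gadget of sparsity $2n$.
\end{lem}
\begin{proof}
Let $f$ be an injection from labels to $(1/2,1/W]$. For each ordered pair $(i,j)$ of distinct positions, make a row in which $(i,a)$ has size $f(a)$ and $(j,a)$ has size $1-f(a)$, for every label $a$. If $f(a)>f(a')$, then $(i,a)$ conflicts in this row with both $(j,a')$ and $(i,a')$.
\end{proof}

\begin{lem}\label{lem:many}
For fixed $\eps>0$ and all large $n$, there is a gadget with $n$ positions, at least $2(2n)^{1/\eps}$ labels, and sparsity $(1+O(\eps))n/(2\mu)$.
\end{lem}
\begin{proof}
Let $t=\lceil2/\eps\rceil$ and fix a prime $p\ge t/\eps$. Let $M_0\ge2/\eps$ be an integer such that Lemma~\ref{lem:few} applies to $p^t$ labels and any number of positions from $M_0$ on. Choose a power $q$ of $p$ and an integer $M\in[M_0,pM_0]$ with $n\le qM\le(1+\eps)n$. It suffices to build a gadget with positions $\F_q\times\{1,\dots,M\}$ and labels $\F_q^t$; there are enough labels because $q=\Omega(n)$. Write items as $(u,i,a)$, and let $\Tr:\F_q\to\F_p$ be the trace. There are two families of rows.
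\begin{itemize}
\item For each affine $\F_p$-line $u_0+\F_pe$ in $\F_q$, with a fixed choice of $e$, take a $(pM,p^t)$-gadget from Lemma~\ref{lem:few}. An item $(u,i,a)$ with $u$ on the line gets the column of position $(u,i)$ and label $(\Tr(a_1/e),\dots,\Tr(a_t/e))$.
\item For each $j\le t$, each $\lambda\in\F_q$ with $\lambda=0$ or $\Tr(1/\lambda)=0$, and each $w\in\F_q$, take an $(M,q^t)$-gadget from Lemma~\ref{lem:any}. An item $(u,i,a)$ with $u+\lambda a_j=w$ gets the column of position $i$ and label $a$.
\end{itemize}
In each small gadget, the items with a given label $a$ get distinct positions and a common label, so they are feasible. Now take $(u,i,a)$ and $(u',i',a')$ with $a_j\ne a'_j$, and put $\lambda=(u'-u)/(a_j-a'_j)$. Then $u+\lambda a_j=u'+\lambda a_j'$. If $\lambda=0$ or $\Tr(1/\lambda)=0$, the two items conflict in the second family. Otherwise $\Tr((a_j-a_j')/(u'-u))\ne0$, so they get different labels on the line through $u$ and $u'$, and they conflict in the first family. There are $q/p$ choices of $\lambda$, so the sparsity is at most
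\[
\frac{q-1}{p-1}\cdot\frac{(1+\eps)pM}{2\mu}+t\cdot\frac qp\cdot2M=(1+O(\eps))\frac{qM}{2\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eps$ be small. For large $k$, Lemma~\ref{lem:many} gives a $(\Delta,R)$-gadget of sparsity at most $k/2$, where $\Delta=(1-O(\eps))\mu k$ and $R\ge(2\Delta)^{1/\eps}$ is a power of two. The gadget has constant size, and its sizes can be taken rational.

Take a game from Fact~\ref{fact:mz}, and let $n$ be at least $1/\eps$ times its number of variables. Replace each variable by $\lceil n\pi\rceil$ copies, where $\pi$ is the probability that a random constraint involves it. There are at most $(2+\eps)n$ copies. Independently sample $\lfloor(1-\eps)\Delta n\rfloor$ \emph{checks}, each consisting of a random constraint and a random copy of each of its two variables. Discard all checks that involve a copy occurring in more than $\Delta$ checks. By Chebyshev's inequality, a check is discarded with probability $O(1/(\eps^2\Delta))\le\eps$.

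Give each copy its own gadget, and give its checks distinct positions in it. For each check and each pair of labels satisfying it, make a 0-1 variable of profit $1$. In the gadget of each of its two copies, it gets the column of the corresponding position and label. This is a $k$-CS PIP of width at least $W$. A set of items is feasible if and only if they agree on the label of every copy. So the optimum is the largest number of remaining checks satisfied by a labelling of the copies.

If the game has value at least $1-\eps$, then by Markov's inequality the optimum is at least $(1-O(\eps))\Delta n$ with probability $0.9$. Suppose the value is at most $R^{-(1-\eps)}$. A labelling of the copies defines a random labelling of the game, so it satisfies each sampled check with probability at most $R^{-(1-\eps)}$. For $s=\lceil(2+10\eps)n\rceil$, the probability that some labelling satisfies $s$ checks is at most
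\[
R^{(2+\eps)n}\binom{\Delta n}{s}R^{-(1-\eps)s}\le R^{(2+\eps)n}(2\Delta)^sR^{-(1-\eps)s}\le R^{(2+\eps)n-(1-2\eps)s}<0.1 .
\]
The gap between the two cases is $(1-O(\eps))\Delta/2=(1-O(\eps))\mu k/2$. An algorithm with a smaller ratio, repeated a constant number of times, would distinguish them. Rescaling $\eps$ gives the theorem.
\end{proof}

\section{Open Problems}
The main question left is whether all $k$-CS PIPs, with arbitrary profits and width exactly $1$, have a $(1/2+o(1))k$-approximation. By Theorem~\ref{thm:hard} this would be optimal, and by Corollary~\ref{cor:aug} it holds after any fixed relative increase of the capacities. We conjecture that it does, but we could not prove it. At width $1$ a profitable item can block an unbounded number of much less profitable ones. Then (H1) fails, and the groups in Section~\ref{sec:alg} can no longer be rounded independently.

Lemma~\ref{lem:bags} makes our constants enormous. A potential-function proof of Theorem~\ref{thm:round}, like those known for bounded degree~\cite{HM,Hu}, might give a reasonable error term and a deterministic algorithm.

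\end{document}
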